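\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RPf}{\R_{\mathrm{Pfaff}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title{Pfaffian functions do not generate the Pfaffian closure}
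\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Speissegger's Pfaffian closure of the real field is strictly larger than Wilkie's expansion of the real field by all Pfaffian functions. In fact the latter defines no arc of any leaf of a generic foliation of the plane of degree at least $24$. The proof uses derivations to turn definability into a question of functional transcendence.
\end{abstract}

\maketitle

\section{Introduction}

Khovanskii \cite{Kho} discovered that the solutions of triangular systems of differential equations share the finiteness properties of polynomials. Smooth functions $f_1,\ldots,f_r:\R^m\to\R$ form a \emph{Pfaffian chain} if there are real polynomials $P_{kj}$ such that
\begin{equation}\label{chain}
\frac{\partial f_k}{\partial x_j}=P_{kj}(x,f_1,\ldots,f_k),
\end{equation}
and a \emph{Pfaffian function} is a polynomial in $x$ and the members of a chain. Two o-minimal structures grew out of this work. Wilkie \cite{Wil99} proved the o-minimality of $\RPf$, the expansion of the real field by all Pfaffian functions. Speissegger \cite{Spe} proved the o-minimality of the \emph{Pfaffian closure}, which is built by repeatedly adjoining Rolle leaves of definable $1$-forms and which has $\RPf$ as a reduct. Jones and Speissegger \cite{JS} later showed that the closure too can be generated by total functions, provided that one iterates and allows any definable right hand side in \eqref{chain}. To our knowledge it has remained open whether the two structures have the same definable sets. We show that they do not. (Definability is with parameters throughout.)

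\begin{theorem}\label{proper}
The structure $\RPf$ is a proper reduct of the Pfaffian closure of the real field.
\end{theorem}

The difference is already visible on the most basic Rolle leaves, the trajectories of polynomial vector fields in the plane.

\begin{theorem}\label{generic}
Let $d\ge24$. Let $A,B\in\R[x,y]$ have degree $d$, let $R\in\R[x,y]$ be homogeneous of degree $d$, and suppose that their $(d+1)(d+3)$ coefficients are algebraically independent over $\Q$. Then no solution of
\[\frac{dy}{dx}=\frac{B+yR}{A+xR}\]
on any open interval is definable in $\RPf$.
\end{theorem}

A short arc of the graph of a solution is a Rolle leaf of a polynomial $1$-form on a box, so Theorem~\ref{generic} implies Theorem~\ref{proper}.

The closest earlier work that we know is that of Freitag \cite{Fre} and of Freitag, Jimenez and Nagloo \cite{FJN}, who use differential algebra to decide whether a function is Pfaffian. Being definable is a much weaker condition. A definable function may be given implicitly by chains in any number of variables. Since we have no model completeness theorem for $\RPf$ to appeal to, it may also be a limit of such implicit functions.

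Our starting point is the method by which Jones, Kirby and Servi \cite{JKS} determined the interdefinability of $\wp$-functions, building on work of Wilkie \cite{Wil08} and Hrushovski \cite{Hru}. Each application of a basic function gives a differential form. The predimension, which is the transcendence degree minus the rank of these forms, counts the derivations respecting the functions. If a new function is definable then its form depends linearly on the old ones, and a functional transcendence theorem explains the dependence.

We first recall how the definable sets of $\RPf$ arise as limits. We then observe that the forms of a Pfaffian chain admit finite Godbillon--Vey sequences in the sense of Cerveau, Lins Neto, Loray, Pereira and Touzet \cite{CLLPT}, and we prove that this property passes to limits. That step takes the place of model completeness. Next we prove the transcendence statements we need, and obtain a necessary condition for a solution of any rational first order equation to be definable (Theorem~\ref{technical}). In the last section we check that the generic equation violates it.

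\section{Limit sets}

We use Wilkie's theorem of the complement in the following form; see \cite[Theorems 1.8 and 1.9]{Wil99}.

\begin{fact}\label{complement}
The structure $\RPf$ is o-minimal. Each of its definable sets is obtained from zero sets of Pfaffian functions by finitely many unions, intersections, coordinate projections and topological closures.
\end{fact}

Fix an $\aleph_1$-saturated elementary extension $\RR$ of $\RPf$. For $X\subseteq\RR^n$, let $\st X\subseteq\R^n$ be the set of standard parts of the finite points of $X$. By saturation it is closed when $X$ is definable. We call $X$ \emph{sub-Pfaffian} if it has the form $\{x \mid \exists z\ f(p,x,z)=0\}$, with $f$ a Pfaffian function and $p$ a tuple from $\RR$. These sets include the semialgebraic sets and are closed under finite unions, intersections, products and projections.

\begin{lemma}\label{limit}
Every compact set definable in $\RPf$ is $\st X$ for some sub-Pfaffian set $X$ all of whose points are finite.
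\end{lemma}
\begin{proof}
We show that each definable set has the form $\pi(\st X)$, with $X$ sub-Pfaffian and $\pi$ a coordinate projection. This is clear for zero sets, and it is preserved by unions and projections.

The intersection of two such sets is a projection of $\st(Y)\cap L$, with $Y$ sub-Pfaffian and $L$ a linear subspace. Lift a countable dense subset of $\st(Y)\cap L$ to $Y$, and take an infinitesimal $\eta$ exceeding the distances from the lifts to $L$. Then $\st(Y)\cap L$ is the standard part of the set of points of $Y$ within $\eta$ of $L$.

Now let $S$ be the closure of a definable set $\pi(\st X)$, and let $X_N$ be the set of points of $X$ of norm at most $N$. For each natural number $N$, the set $\pi(X_N)$ lies within $1/N$ of the extension of $S$ to $\RR$. By saturation this also holds for some infinite $N$, and then $S=\st\pi(X_N)$.

Thus no projection is needed for a closed set. For a compact one we may also intersect with a large ball.
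\end{proof}

\section{Derivations and predimension}

Let $C$ be an algebraically closed field of characteristic zero. In this section and the next, fields are extensions of $C$ of finite transcendence degree, derivations vanish on $C$, and $\Omega_F$ is the space of K\"ahler differentials of $F$ over $C$.

\begin{defn}
A \emph{foliated field} is a pair $(F,W)$, where $W$ is a subspace of $\Omega_F$ with $dW\subseteq W\wedge\Omega_F$. Equivalently, the space $\Der(F/W)$ of derivations annihilating $W$ is closed under brackets. The dimension of this space is the \emph{predimension} $\td(F/C)-\dim W$.

A \emph{lift} of $(F,W)$ is a foliated field $(F',W')$ with $F\subseteq F'$ and $W\subseteq W'$, such that $F'\otimes(\Omega_F/W)\to\Omega_{F'}/W'$ is an isomorphism.
\end{defn}

For example, every algebraic extension gives a lift. The exterior derivative is well defined on the exterior algebra of $\Omega_F/W$. When a foliated field is given, forms and identities between them are taken modulo $W$ unless we say otherwise.

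\subsection*{Godbillon--Vey polynomials}

A \emph{Godbillon--Vey polynomial} is a polynomial $\alpha(Z)=\sum_{j=0}^N\alpha_jZ^j$ with coefficients in $\Omega_F/W$ such that $d\alpha=\alpha\wedge\partial_Z\alpha$, where $d$ acts on the coefficients. That is,
\begin{equation}\label{GV}
d\alpha_k=\sum_{i+j=k+1}j\,\alpha_i\wedge\alpha_j\qquad(k\ge0).
\end{equation}
This says exactly that adding $dZ+\alpha(Z)$ to $W$ makes $F(Z)$ a lift. Hence for $a\in F^\times$ and $b\in F$, the polynomial $a^{-1}(\alpha(aZ+b)+Z\,da+db)$ is again a Godbillon--Vey polynomial.

\begin{defn}
A nonzero form $\omega$ is \emph{of Abel type} if it is the constant term of a Godbillon--Vey polynomial. It is \emph{projective} if the polynomial can be taken of degree at most $2$.
\end{defn}

Both properties depend only on the line $F\omega$, and closed forms are projective. By a \emph{triple} we mean $(\omega,\beta_1,\beta_2)$ with $\omega\ne0$, $d\omega=\omega\wedge\beta_1$ and $d\beta_1=\omega\wedge\beta_2$. Its \emph{defect} is $d\beta_2-\beta_1\wedge\beta_2$. So $\omega$ is projective if and only if it begins a triple of defect zero. If $\alpha$ is a Godbillon--Vey polynomial with $\alpha_0\neq0$ then $(\alpha_0,\alpha_1,2\alpha_2)$ is a triple of defect $6\,\alpha_0\wedge\alpha_3$.

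The next two lemmas belong to the theory of Godbillon--Vey sequences; see \cite{CLLPT}. We include the proofs for our setting.

\begin{lemma}\label{triples}
Let $(\omega,\beta_1,\beta_2)$ be a triple and let $f,Q\in F$.
\begin{enumerate}
\item $(\omega,\ \beta_1+f\omega,\ \beta_2+f\beta_1+\frac12f^2\omega-df)$ is a triple with the same defect.
\item $(\omega,\ \beta_1,\ \beta_2+Q\omega)$ is a triple, and its defect is that of the given triple plus $\omega\wedge(2Q\beta_1-dQ)$.
\item If $\omega$ is projective then, in some lift, a nonzero multiple of $\omega$ is closed.
\end{enumerate}
Any two triples beginning with $\omega$ are related by (1) followed by (2).
\end{lemma}
\begin{proof}
Parts (1) and (2) are direct computations, and the last statement holds because $\omega\wedge\beta=0$ implies $\beta\in F\omega$. For (3), start from a triple of defect zero and apply (1) with $f$ an indeterminate, getting $(\omega,\beta_1',\beta_2')$. As $d\beta_2'=\beta_1'\wedge\beta_2'$, adding $\beta_2'$ to $W$ makes $F(f)$ a lift. There $\beta_1'$ is closed, so in a further lift we have $J\ne0$ with $dJ=J\beta_1'$. Then $J\omega$ is closed.
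\end{proof}

\begin{lemma}\label{structure}
Let $\alpha$ be a Godbillon--Vey polynomial of degree $N\ge3$.
\begin{enumerate}
\item We have $\alpha_j\in F\alpha_N$ for $j\ge2$, and
\begin{equation}\label{short}
d\alpha_k=(k+1)\,\alpha_0\wedge\alpha_{k+1}+(k-1)\,\alpha_1\wedge\alpha_k\qquad(k\ge1).
\end{equation}
\item The form $\alpha_N$ is projective.
\item In some lift $F'$ there are $X,Y$ with $dX\neq0$ such that $\alpha_0$ is a multiple of $dY+P(Y)\,dX$, where $P$ is a polynomial over the field $\{a\in F' \mid da\in F'dX\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $2\le i<N$ and suppose that $\alpha_j\in F\alpha_N$ for $j>i$. Then \eqref{GV} with $k=N+i-1$ gives $(N-i)\,\alpha_i\wedge\alpha_N=0$. This proves (1) by downward induction.

By (1) we can choose $b\in F$ so that $\alpha'(Z)=\alpha(Z+b)+db$ has $\alpha'_{N-1}=0$. Apply \eqref{short} to $\alpha'$. The case $k=N-1$ gives $\alpha'_0\in F\alpha_N$. Hence $d\alpha'_1=0$, and $d\alpha'_j=(j-1)\,\alpha'_1\wedge\alpha'_j$ for $j\ne1$. So $(\alpha_N,(1-N)\alpha'_1,0)$ is a triple of defect zero, proving (2).

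In a lift take $u\neq0$ with $du=u\alpha'_1$. The forms $u^{1-j}\alpha'_j$, for $j\ne1$, are closed and are multiples of $\alpha_N$. In a further lift take $X$ with $dX=u^{1-N}\alpha_N$. Then $u^{1-j}\alpha'_j=c_j\,dX$ with $dc_j\wedge dX=0$. Since $\alpha_0=\alpha'(-b)-db$, putting $Y=-ub$ gives $u\alpha_0=dY+\sum_{j\ne1}c_jY^j\,dX$.
\end{proof}

\begin{defn}
An \emph{Abel tower} on $F$ is a chain $0=W_0\subseteq\cdots\subseteq W_r$ of subspaces of $\Omega_F$, such that each $W_k$ either equals $W_{k-1}$ or is obtained from it by adding a form which is of Abel type in $(F,W_{k-1})$. We call $W_r$ its \emph{top}.
\end{defn}

By \eqref{GV} with $k=0$, each $(F,W_k)$ is a foliated field. Each step lowers the predimension by at most $1$.

\section{Residue fields}

In this section $F$ is algebraically closed and $\OO$ is a valuation ring of $F$ containing $C$, with maximal ideal $\m$ and residue field $\bar F$. The valuation has finite rank. By local uniformization \cite{Zar}, $\OO$ is a directed union of regular local rings essentially of finite type over $C$. So the module $\Omega_\OO$ of differentials over $C$ is torsion-free, and we regard it as a submodule of $\Omega_F$. Since $\m=\m^2$, we have $\Omega_\OO/\m\Omega_\OO=\Omega_{\bar F}$. We write $\bar W$ for the image of $W\cap\Omega_\OO$ in $\Omega_{\bar F}$.

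Let $(F,W)$ be a foliated field. Put $M=\Omega_\OO/(W\cap\Omega_\OO)$ and $\Lambda=\bigwedge^2M$. Then $M$ is torsion-free, hence a directed union of free modules of finite rank. So $M$ and $\Lambda$ embed in $\Omega_F/W$ and its exterior square. We have $dM\subseteq\Lambda$ and $M/\m M=\Omega_{\bar F}/\bar W$. Also $(\bar F,\bar W)$ is a foliated field, and reduction commutes with $d$.

Fix $\omega\in M\smallsetminus\m M$, with reduction $\bar\omega$. It is part of a basis of every finitely generated submodule of $M$ containing it. Therefore
\begin{equation}\label{division}
\omega\wedge\beta\in a\Lambda\quad\Longrightarrow\quad\beta\in F\omega+aM\qquad(a\in F^\times).
\end{equation}
For $c\in F\smallsetminus\OO$ and a positive integer $n$ we have $c^{-1/n}\in\OO$, and so
\begin{equation}\label{dlog}
dc/c=-n\,c^{1/n}\,d(c^{-1/n})\in c^{1/n}M.
\end{equation}

\begin{lemma}\label{approx}
If $\omega$ begins a triple with defect in $\m\Lambda$ then $\bar\omega$ is projective.
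\end{lemma}
\begin{proof}
By \eqref{division} and Lemma~\ref{triples}(1), we may take the triple to be $(\omega,\beta_1,\beta_2+Q\omega)$ with $\beta_1,\beta_2\in M$. If $Q\in\OO$ then it reduces to a triple of defect zero. Otherwise Lemma~\ref{triples}(2) shows that $c=Q^{1/2}$ satisfies
\begin{equation}\label{almost}
c\notin\OO\quad\text{and}\quad\omega\wedge(\beta_1-dc/c)\in\m\Lambda.
\end{equation}
Among all $c$ satisfying \eqref{almost}, choose one whose value has the least archimedean class. By \eqref{division} we can write $dc/c=c_1\omega+\beta$ with $\beta\in M$.

Suppose that $c_1\notin\OO$. By \eqref{dlog}, $c_1\in c^{1/n}\OO$ for all $n$, so the value of $c_1$ has a smaller archimedean class than that of $c$. Applying $d$ to $c_1\omega+\beta$ gives $\omega\wedge(\beta_1-dc_1/c_1)=-d\beta/c_1$. So $c_1$ satisfies \eqref{almost}, a contradiction.

Thus $\mu=dc/c$ lies in $M$. It is closed, and $(\bar\omega,\bar\mu,0)$ is a triple of defect zero.
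\end{proof}

\begin{prop}\label{reduction}
If $\omega$ is of Abel type then so is $\bar\omega$.
\end{prop}
\begin{proof}
Let $\alpha$ be a Godbillon--Vey polynomial of degree $N$ with $\alpha_0=\omega$. By Lemma~\ref{approx} we may assume that $N\ge3$. If a multiple of $\alpha_N$ lies in $\omega+\m M$, then it is projective by Lemma~\ref{structure}(2), and we apply Lemma~\ref{approx} to it. So assume that there is no such multiple. Then \eqref{division} and Lemma~\ref{structure}(1) give
\begin{equation}\label{strongdiv}
\omega\wedge\alpha_k\in a\Lambda\quad\Longrightarrow\quad\alpha_k\in aM\qquad(k\ge2).
\end{equation}
Indeed, if $\alpha_k/a\in b\omega+M$ with $b\notin\OO$, then $\alpha_k/(ab)\in\omega+\m M$.

Since $\omega\wedge\alpha_1=d\omega\in\Lambda$, we can write $\alpha_1=c\omega+\beta$ with $\beta\in M$. If $c\in\OO$ then \eqref{short} and \eqref{strongdiv} show successively that $\alpha_2,\ldots,\alpha_N\in M$. So $\alpha$ reduces to a Godbillon--Vey polynomial for $\bar\omega$.

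Suppose that $c\notin\OO$, and fix a square root of $c$. By \eqref{dlog} we have $d(c^sM)\subseteq c^{s+1/2}\Lambda$ for $s\in\frac12\Z$. So the same induction gives an $s$ such that $\alpha_k\in c^sM$ for all $k\ge2$. For any such $s$ and any $k\ge2$,
\[(k-1)\,c\,\omega\wedge\alpha_k=d\alpha_k-(k+1)\,\omega\wedge\alpha_{k+1}-(k-1)\,\beta\wedge\alpha_k\in c^{s+1/2}\Lambda,\]
and hence $\alpha_k\in c^{s-1/2}M$ by \eqref{strongdiv}. Repeating this, we get $\alpha_3\in\m M$. Now Lemma~\ref{approx} applies to the triple $(\omega,\alpha_1,2\alpha_2)$.
\end{proof}

\begin{prop}\label{towers}
If $(W_k)$ is an Abel tower on $F$ then $(\bar W_k)$ is an Abel tower on $\bar F$.
\end{prop}
\begin{proof}
Take $W=W_{k-1}$ above. The space $\bar W_k/\bar W_{k-1}$ is the image of $M\cap(W_k/W_{k-1})$ in $M/\m M$. It is either zero or spanned by $\bar\omega$, where $\omega\in M\smallsetminus\m M$ spans $W_k/W_{k-1}$. Apply Proposition~\ref{reduction}.
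\end{proof}

\section{Definable functions}

We now connect Abel towers with definability. Let $f=(f_1,\ldots,f_r)$ be a chain as in \eqref{chain}, and let $C$ be an algebraically closed subfield of $\C$ containing the coefficients of the $P_{kj}$. Given $a\in\RR^m$, let $F$ be the algebraic closure of $C(a,f(a))$ in $\RR(\sqrt{-1})$, and put
\[\omega_k=d(f_k(a))-\sum_jP_{kj}(a,f(a))\,da_j\in\Omega_F.\]

\begin{lemma}\label{chaintower}
The spaces $W_k=F\omega_1+\cdots+F\omega_k$ form an Abel tower.
\end{lemma}
\begin{proof}
Suppose that $\omega_k\notin W_{k-1}$. On $C[x,u_1,\ldots,u_k]$ consider the derivations $D_j=\partial_{x_j}+\sum_{l\le k}P_{lj}\partial_{u_l}$. Let $I$ be the ideal of polynomials which, together with all their iterated derivatives under the $D_j$, vanish at $b=(a,f_1(a),\ldots,f_k(a))$. For $Q\in I$ we have, in $\Omega_F$,
\[0=d(Q(b))=\sum_jD_jQ(b)\,da_j+\sum_{l\le k}\partial_{u_l}Q(b)\,\omega_l,\]
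so $\partial_{u_k}Q(b)=0$. Since $D_j\partial_{u_k}=\partial_{u_k}D_j-(\partial_{u_k}P_{kj})\partial_{u_k}$, the ideal generated by $\partial_{u_k}I$ is stable under the $D_j$. Hence $\partial_{u_k}I\subseteq I$. So each $Q\in I$ vanishes at $(b',Z)$ identically in $Z$, where $b'$ is $b$ without its last coordinate.

By the equality of mixed partial derivatives of $f_k$, the polynomials $D_iP_{kj}-D_jP_{ki}$ lie in $I$. Their vanishing at $(b',Z)$ implies that $-\sum_jP_{kj}(b',Z)\,da_j$ is a Godbillon--Vey polynomial in $(F,W_{k-1})$. Translating $Z$ by $f_k(a)$ gives one with constant term $\omega_k$.
\end{proof}

We also need Wilkie's desingularization theorem \cite[Theorem 5.1]{Wil96}.

\begin{fact}\label{desing}
Let $\mathcal A$ be a Noetherian ring of definable smooth functions on $\RR^n$ which contains the coordinates and is closed under partial differentiation. If $g\in\mathcal A$ has a zero, then some zero of $g$ is a nonsingular common zero of $n$ functions from $\mathcal A$.
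\end{fact}

\begin{prop}\label{definable}
Let $\phi$ be a $C^1$ function on a compact interval $I$, definable in $\RPf$. Then for every sufficiently large countable algebraically closed $C\subseteq\C$, the following holds for all but countably many $x\in I$. There is an algebraically closed field $F\subseteq\C$, of finite transcendence degree over $C$ and containing $x$ and $\phi(x)$, and a derivation $D$ of $F$ over $C$ such that
\begin{enumerate}
\item $Dx=1$ and $D(\phi(x))=\phi'(x)$;
\item the hyperplane of $\Omega_F$ annihilated by $D$ is the top of an Abel tower.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{limit}, the graph of $\phi$ is $\st X$, where all points of
\[X=\{(x,y) \mid \exists z\ g(p,x,y,z)=0\}\]
are finite and $g$ is a polynomial in the variables and the members of a chain $f$. Let $C$ contain the coefficients of $g$ and of the equations for $f$. We work in a countable reduct of $\RR$ which defines $f$ and $\phi$, with constants for $p$ and for the real and imaginary parts of the elements of $C$.

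Let $x$ be an interior point of $I$ which is not the standard part of an element of $\dcl(\emptyset)$. By o-minimality, every $0$-definable set containing a point infinitely close to $x$ contains an interval with real endpoints around $x$. Hence $h(x)\mapsto h'(x)$, for $0$-definable functions $h$, is a well defined derivation $D$ of $\dcl(x)$. If $h(x)$ is finite then $h$ is bounded and $h'$ is monotone on such an interval, so $h'(x)$ is finite by the mean value theorem. If $h(x)$ is infinitesimal then so is $h'(x)$, as we see by writing $h=\pm h_1^2$. We extend $D$ to $\dcl(x)(\sqrt{-1})$.

The projection of $X$ has a point infinitely close to $x$, so it contains $x$. By Fact~\ref{desing}, there is a point $a=(p,x,y,z)$ with $g(a)=0$ such that $(y,z)$ is a nonsingular solution of a square system of polynomial equations in $a$ and $f(a)$, with coefficients in $C$. The coordinates of $a$ lie in $\dcl(x)$, and $y-\phi(x)$ is infinitesimal.

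Let $F_1$ be the algebraic closure of $C(a,f(a))$, and let $W\subseteq\Omega_{F_1}$ be spanned by the $\omega_k$ and the differentials of the coordinates of $p$. By Lemma~\ref{chaintower}, and since exact forms are projective, $W$ is the top of an Abel tower. Nonsingularity gives $W+F_1dx=\Omega_{F_1}$, and $D$ annihilates $W$ by the chain rule. So $D$ preserves $F_1$, and $W$ is the hyperplane annihilated by $D$.

Let $\OO$ be the ring of finite elements of $F_1$, and $F\subseteq\C$ its residue field. As $D$ preserves $\OO$ and its maximal ideal, it induces a derivation of $F$, and (1) holds. This derivation annihilates $\bar W$. Conversely, if it annihilates the reduction of $\alpha\in\Omega_\OO$, then $\alpha-\alpha(D)\,dx$ lies in $W\cap\Omega_\OO$ and has the same reduction. So (2) follows from Proposition~\ref{towers}.
\end{proof}

\section{First order equations}

Let $C$ be algebraically closed of characteristic zero, let $x,y$ be indeterminates, and let $K$ be the algebraic closure of $C(x,y)$. Fix $G\in C(x,y)$ and put
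\[\gamma=dy-G\,dx,\qquad D=\partial_x+G\,\partial_y.\]
Subscripts $x$ and $y$ denote partial derivatives. A foliated field $(F,W)$ is \emph{over $K$} if $K\subseteq F$ and $dx,dy$ are linearly independent modulo $W$.

The triple $(\gamma,-G_y\,dx,-G_{yy}\,dx)$ has defect $-G_{yyy}\,\gamma\wedge dx$. So by Lemma~\ref{triples}, $\gamma$ is projective in $(K,0)$ if and only if there is $Q\in K$ with
\begin{equation}\label{Qeq}
DQ+2G_yQ+G_{yyy}=0.
\end{equation}
Using $D\partial_y=\partial_yD-G_y\partial_y$, one checks that each of the equations
\begin{equation}\label{ladder}
DH=0,\qquad DJ=-G_yJ,\qquad DV=-G_yV-G_{yy},\qquad\eqref{Qeq}
\end{equation}
leads to the next, through $J=H_y$, $V=J_y/J$ (for $J\ne0$) and $Q=V_y-V^2/2$.

\subsection*{Functional transcendence}

The first result is a version of Casale's theorem on first integrals \cite{Cas}.

\begin{prop}\label{notproj}
Suppose that \eqref{Qeq} has no solution in $K$. Then the field of constants of $(K,D)$ is $C$, and $\gamma$ is not projective in any foliated field over $K$.
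\end{prop}
\begin{proof}
The first statement follows from \eqref{ladder}. For $m\ge3$, consider the linear differential system
\begin{equation}\label{jets}
Dh+\xi\,\partial_Th\equiv0\pmod{T^{m+1}},\qquad \xi=\sum_{j\ge1}\frac{\partial_y^jG}{j!}T^j,
\end{equation}
in the coefficients of $h=a_1T+\cdots+a_mT^m$. We use Picard--Vessiot theory over $(K,D)$; see \cite[Chapter 1]{vdPS}. If $h$ is a solution with $a_1\ne0$ then $h,h^2,\ldots,h^m$ is a basis of solutions. So the Galois group acts by $h\mapsto\psi\circ h$, and is a subgroup of the group of invertible $m$-jets $\psi$ fixing $0$. It is connected, since $K$ is algebraically closed. We claim that it is the whole group. The Lie algebra of the jet group has the basis $e_i=T^{i+1}\partial_T$, for $0\le i<m$, with $[e_i,e_j]=(j-i)e_{i+j}$.

First let $m=3$. Up to conjugacy, a proper subalgebra lies in $\langle e_1,e_2\rangle$, $\langle e_0,e_2\rangle$ or $\langle e_0,e_1\rangle$. The corresponding groups fix, respectively,
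\[J=a_1,\qquad V=2a_2/a_1,\qquad Q=6a_3/a_1-6a_2^2/a_1^2.\]
By \eqref{jets} these satisfy the last three equations in \eqref{ladder}, so none of them lies in $K$. This proves the claim for $m=3$. For larger $m$, the Lie algebra of the Galois group therefore contains elements with leading terms $e_0$, $e_1$ and $e_2$, and these generate everything. It follows that, in any differential field extension of $(K,D)$, a solution of \eqref{jets} with $a_1\ne0$ has transcendence degree $m$ over $K$.

Now suppose that $\gamma$ is projective in a foliated field $F$ over $K$. By Lemma~\ref{triples}(3) we may assume that $J\gamma$ is closed for some $J\in F^\times$, that is, $\gamma\wedge(dJ+G_yJ\,dx)=0$. Let $F_0$ be the field of those $a\in F$ for which $da=a_xdx+a_ydy$ for some $a_x,a_y\in F$. Applying $d$ shows that $\partial_x$ and $\partial_y$ are commuting derivations of $F_0$. We have $J\in F_0$ and $J_x+(GJ)_y=0$. Hence the elements $a_j=\partial_y^{j-1}J/j!$ solve \eqref{jets} for every $m$. This is impossible, because $F$ has finite transcendence degree.
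\end{proof}

The second result plays the part which Ax's theorem plays in \cite{JKS}: a linear dependence between forms forces an algebraic dependence.

\begin{prop}\label{algebraic}
Suppose that \eqref{Qeq} has no solution in $K$, and let $(F,W)$ be a foliated field over $K$. Let $C\subseteq K'\subseteq F$ be a subfield, and let $X,Y,p\in K'$. Suppose that, modulo $W$, the forms $dX,dY$ are independent, $dK'\subseteq K'dX+K'dY$, and $\gamma$ is a multiple of $dY+p\,dX$. Then $x$ and $y$ are algebraic over $K'$.
\end{prop}
\begin{proof}
In this proof we work in $\Omega_F$ itself. Let $U$ be the $F$-span of $dK'$. The Lie derivative $L_\partial\alpha=\iota_\partial d\alpha$, for $\partial\in\Der(F/W)$ and $\alpha\in W$, is a flat connection on $W$. The subspace $U\cap W$ is spanned by forms $da-b\,dX-b'dY$ with $a,b,b'\in K'$. Their differentials lie in $\bigwedge^2U$, so the connection preserves $U\cap W$. It therefore descends to $E=W/(U\cap W)$.

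Write $\gamma=c\omega+\alpha$, with $\omega=dY+p\,dX$, $c\in F^\times$ and $\alpha\in W$. Let $e$ be the class of $\alpha$ in $E$. If $\partial\in\Der(F/W)$ annihilates $\gamma$, then it annihilates $\omega$, so $L_\partial(c\omega)\in U$. Also $L_\partial\gamma=G_y\,\partial(x)\,\gamma$. Hence
\[L_\partial e=G_y\,\partial(x)\,e.\]
The connection extends the derivations in $\Der(F/W)$ to the fraction field of the symmetric algebra of $E$, and by flatness this makes that field a lift. If $e\ne0$ then the displayed equation says that $\gamma/e$ is closed in this lift, contrary to Proposition~\ref{notproj}. So $e=0$, and $\gamma\in U$.

Thus $\gamma$ vanishes in $\Omega_{F/K'}$, and in particular $x,y$ are algebraically dependent over $K'$. If they are not both algebraic over $K'$, there is a derivation $\partial$ of $F$ over $K'$ which does not kill both. It annihilates $\gamma$, so after scaling it extends $D$. By Proposition~\ref{notproj}, the constants of $\partial$ are linearly disjoint from $K$ over $C$. So $x,y$ are algebraically independent over $K'$, a contradiction.
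\end{proof}

\subsection*{A necessary condition for definability}

\begin{defn}
A \emph{symmetry} of $\gamma$ is an embedding $\sigma:C(x,y)\to K$ over $C$ such that $\sigma\gamma\wedge\gamma=0$ in $\bigwedge^2\Omega_K$.

An \emph{Abel parametrization} of $\gamma$ consists of an algebraically closed field $k\supseteq C$ with a derivation $\partial_X$ over $C$, a polynomial $P\in k[Y]$, and an embedding $C(x,y)\subseteq k(Y)$ over $C$, such that $x,y$ have nonzero Jacobian with respect to $\partial_X,\partial_Y$ and
\[\DD y=G\,\DD x,\qquad\text{where }\DD=\partial_X-P(Y)\,\partial_Y.\]
Here $\partial_XY=0$.
\end{defn}

\begin{theorem}\label{technical}
Let $G\in\R(x,y)$, and suppose that some transcendental solution of $y'=G(x,y)$ is definable in $\RPf$. Then, over some algebraically closed $C\subseteq\C$ containing the coefficients of $G$, at least one of the following holds.
\begin{enumerate}
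\item Equation \eqref{Qeq} has a solution in $K$.
\item There is a symmetry of $\gamma$ other than the inclusion.
\item There is an Abel parametrization of $\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition~\ref{definable} to the solution $\phi$ on a compact subinterval. Since $\phi$ is analytic and transcendental, we can choose $x$ so that $x$ and $y=\phi(x)$ are algebraically independent over $C$. We get an Abel tower $(W_i)$ on a field $F\supseteq K$ whose top contains $\gamma$ but not $dx$. Let $i$ be least with $\gamma\in W_i$. Then $(F,W_{i-1})$ is a foliated field over $K$ in which $\gamma$ is of Abel type.

Suppose that (1) and (2) fail. By Proposition~\ref{notproj}, $\gamma$ is not projective in any lift. By Lemma~\ref{structure}(3) we may pass to a lift, still called $F$ and algebraically closed, in which $\gamma$ is a multiple of $dY+P(Y)\,dX$. Here $P$ has coefficients in the algebraically closed field $k=\{a \mid da\in F\,dX\}$. If $da=a'dX$ then $da'\wedge dX=0$, so $a\mapsto a'$ is a derivation $\partial_X$ of $k$. The forms $dX,dY$ are independent, since $\gamma$ is not projective, and so $Y$ is transcendental over $k$.

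By Proposition~\ref{algebraic}, $x$ and $y$ lie in the algebraic closure of $k(Y)$. The derivations $\partial_X,\partial_Y$ extend uniquely to that field, and there $da=\partial_Xa\,dX+\partial_Ya\,dY$. So $x,y$ have nonzero Jacobian and $\DD y=G\,\DD x$.

Let $\sigma$ be an automorphism of this algebraic closure over $k(Y)$. It commutes with both derivations. Hence $d\sigma x,d\sigma y$ are independent and $\sigma\gamma$ is a nonzero multiple of $\gamma$. Proposition~\ref{algebraic}, now with $K'=C(\sigma x,\sigma y)$, shows that $C(\sigma x,\sigma y)$ and $C(x,y)$ have the same algebraic closure. So $\sigma$ restricts to a symmetry, and therefore fixes $x$ and $y$. Thus $x,y\in k(Y)$, and (3) holds.
\end{proof}

\section{Generic vector fields}

Let $d\ge24$, and let $A,B,R$ be as in Theorem~\ref{generic}, except that we allow complex coefficients. Put $\hat A=A+xR$, $\hat B=B+yR$ and $G=\hat B/\hat A$. The coefficients of $A,B,R$ are linear coordinates on $H^0(\PP^2,T_{\PP^2}(d-1))$. So $\hat A\partial_x+\hat B\partial_y$ defines a foliation $\F$ of $\PP^2$ of degree $d$ which is generic over $\Q$. It stays generic under projective changes of coordinates defined over $\Q$.

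\begin{fact}\label{foliation}
\ \begin{enumerate}
\item The tangent bundle of $\F$ is $\OO(1-d)$, and $\F$ is defined by a $1$-form $\Theta$ with values in $\OO(d+2)$. The singular set consists of $d^2+d+1$ points of the affine plane. It is the base locus of a linear system of curves of degree $d+1$.
\item There is no algebraic curve invariant under $\F$.
\item The linear part at each singular point $p$ has nonzero eigenvalues. If $\lambda_p$ is their ratio, then $\lambda_p$ and $\lambda_q$ are algebraically independent over $\Q$ for $p\ne q$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (1) is standard and part (2) is Jouanolou's theorem; see \cite{Jou}. For (3), vector fields of degree $3$ can have any prescribed $1$-jets at two points. So the variety of vector fields with two distinct marked zeros is irreducible over $\Q$, and $\lambda_p,\lambda_q$ are independent functions on it. It is generically finite over the space of vector fields, so $(\F,p,q)$ is a generic point of it.
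\end{proof}

We exclude the three cases of Theorem~\ref{technical} in turn. The first two lemmas are proved over $\C$, and so hold over $C$.

\begin{lemma}\label{one}
Equation \eqref{Qeq} has no algebraic solution.
\end{lemma}
\begin{proof}
Taking the trace of a solution gives a rational one. Whether there is one depends only on the type of the coefficients over $\Q$ in the theory of algebraically closed fields. So we may work over the field of Puiseux series in $\epsilon$, with the generic triple
\[x(x-1)+\epsilon^2A,\qquad\epsilon(x-1+xy^3)+\epsilon^2B,\qquad\epsilon^2R.\]
Then $G=\epsilon g+O(\epsilon^2)$, where $g=1/x+y^3/(x-1)$. Expand a rational solution $Q$ in powers of $\epsilon$. Let $\nu$ be the minimum of $0$ and the order of $Q$, and let $q\in\C(x,y)$ be the coefficient of $\epsilon^\nu$. Put $\delta=1$ if $\nu=0$ and $\delta=0$ otherwise. The coefficient of $\epsilon^\nu$ in \eqref{Qeq} gives $q\in\C(y)$. That of $\epsilon^{\nu+1}$ shows that $gq_y+2g_yq+\delta g_{yyy}$ is the $x$-derivative of a rational function. Its residues at $x=0$ and $x=1$ vanish, so $q_y=0$ and $y^2q+\delta=0$. Hence $q=\delta=0$, contrary to the choice of $\nu$.
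\end{proof}

\begin{lemma}\label{two}
The only symmetry of $\gamma$ is the inclusion.
\end{lemma}
\begin{proof}
All generic triples are conjugate under automorphisms of $\C$, so we may assume that no $\lambda_p$ is real. By Poincar\'e's linearization theorem, near a singular point $p$ there are coordinates $u,v$ in which $\F$ is defined by $\eta_p=du/u-\lambda_p\,dv/v$. There is no nonconstant meromorphic first integral at $p$. Near a regular point $p$ we have a holomorphic first integral $u$ vanishing at $p$, and we put $\eta_p=du/u$.

Let $\sigma$ be a symmetry. Let $S$ be the normalization of the surface in $\PP^2\times\PP^2$ with generic point $((x,y),(\sigma x,\sigma y))$, and let $\pi_1,\pi_2$ be the projections. They pull $\F$ back to the same foliation. If one projection contracts a curve to a point $p$, then the pullback of $\eta_p$ has a simple pole along the curve, since $\lambda_p$ is irrational. So the curve is invariant, and its image under the other projection contradicts Fact~\ref{foliation}(2). Thus both projections are finite.

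If $\pi_j^*\Theta$ vanished along a curve, the image of that curve would be invariant. So the proportional forms $\pi_1^*\Theta$ and $\pi_2^*\Theta$ have no divisorial zeros, and $\pi_1^*\OO(d+2)\cong\pi_2^*\OO(d+2)$. In particular $\pi_1^*\OO(1)$ and $\pi_2^*\OO(1)$ are numerically equivalent.

Let $s\in S$ be such that $p=\pi_1(s)$ is singular, and let $q=\pi_2(s)$. The germ of $S$ at $s$ has no nonconstant meromorphic first integral, since the coefficients of its minimal polynomial with respect to $\pi_1$ would be first integrals at $p$. So $q$ is singular, and the closed forms $\pi_1^*\eta_p$ and $\pi_2^*\eta_q$ differ by a constant factor $c$. The branch curves of the $\pi_j$ are algebraic, so they contain no local separatrix. Comparing residues therefore gives $\{1,-\lambda_p\}=\{c,-c\lambda_q\}$. By Fact~\ref{foliation}(3), $q=p$ and $c=1$. Then $u\circ\pi_1$ and $u\circ\pi_2$ have the same divisor, so by normality they differ by a unit. The same holds for $v$. Hence $\sigma x-x$ lies in the ideal generated at $s$ by $u\circ\pi_1$ and $v\circ\pi_1$.

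Suppose that $\sigma x\ne x$, and let $n=\deg\pi_1$. The image under $\pi_1$ of the divisor of zeros of $\sigma x-x$ has degree at most $2n$. Near each singular point it is defined by the norm of $\sigma x-x$, so it has multiplicity at least $n$ there. Intersecting it with a general member of the linear system in Fact~\ref{foliation}(1) gives $2n(d+1)\ge n(d^2+d+1)$, which is false. So $\sigma x=x$, and likewise $\sigma y=y$.
\end{proof}

For the third case we show that an Abel parametrization gives a rational curve with very high contact with a leaf. We then differentiate with respect to the coefficients of $B$, in the spirit of Clemens's treatment of curves on generic hypersurfaces \cite{Cle}.

\begin{lemma}\label{three}
There is no Abel parametrization of $\gamma$.
\end{lemma}
\begin{proof}
Suppose that there is one. It gives a morphism $f:\PP^1_k\to\PP^2_k$ of some degree $e\ge1$. Since $\DD$ is tangent to $\F$ and the Jacobian is nonzero, $\DD$ defines a nonzero rational section $\nu$ of $f^*\OO(1-d)$. Explicitly, $\DD(h\circ f)=\nu\cdot(wh)\circ f$ for a local generator $w$ of the tangent bundle of $\F$.

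At a point of $\PP^1_k$, take the local parameter $t=Y-Y_0$ or $t=1/Y$ and write $\DD=\partial_X+b(t)\,\partial_t$, where now $\partial_X$ acts on the coefficients of series in $t$. Then $b$ is regular unless the point is $\infty$. If the point maps to a regular point of $\F$, then $\ord\nu\ge\min(0,\ord b)$.

Suppose that it maps to a singular point $p$. Take formal linearizing coordinates $u_1,u_2$ over $C$, with eigenvalues $\mu_1,\mu_2$. The series $u_i\circ f$ are nonzero, as the Jacobian is. If their orders are $m_i\geq1$ and $\ord b\le0$, then $\nu\mu_i=\DD(u_i\circ f)/(u_i\circ f)$ has the same leading term as $m_ib/t$. This makes $\lambda_p$ rational. So $\ord b\ge1$, and $\nu$ is regular.

The degree of $f^*\OO(1-d)$ is $-(d-1)e$. We conclude that $f(\infty)$ is a regular point of $\F$, and that $b$ has a pole of order at least $(d-1)e$ at $\infty$. After a projective change of coordinates over $\Q$, we may assume that $f(\infty)$ lies in the affine plane and that $\hat A$ does not vanish there.

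From now on $t=1/Y$, a prime denotes $\partial_t$, and orders are taken at $t=0$. Write $x=f_1/f_0$ and $y=f_2/f_0$, with $f_i\in k[t]$ of degree at most $e$. Since $b\,(y'-Gx')=G\,\partial_Xx-\partial_Xy$ is regular,
\[\ord(y'-Gx')\ge(d-1)e.\]
A nonconstant rational function of degree at most $e$ has derivative of order less than $e$. So $x$ is nonconstant, since otherwise $y$ would be constant too. The derivation $\delta=\partial_t/x'$ lowers orders by at most $e$, and $\rho=\delta y-G$ has order at least $(d-2)e$.

Let $q\in\Q[x,y]$ have degree at most $d$. By genericity there is a derivation of $k$ which, applied to coefficients, sends $B$ to $q$ and kills $A$ and $R$. Extend it to $k(t)$ by killing $t$, and denote it by a dot. The derivation $\partial h=\dot h-\dot x\,\delta h$ lowers orders by at most $e$. It commutes with $\delta$, since the commutator kills $k$ and $x$. We have
\[\partial y=\frac{x'\dot y-y'\dot x}{x'}=\frac{m_q}{f_0^3\,x'},\]
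where $m_q$ is the determinant with rows $(f_i)$, $(f_i')$ and $(\dot f_i)$. This is a polynomial in $t$ of degree at most $3e$. Applying $\partial$ to $\delta y=G+\rho$ gives $\delta(\partial y)=G_y\,\partial y+q/\hat A+\partial\rho$. Hence there are $\alpha,\beta\in k(t)$, independent of $q$, such that
\begin{equation}\label{pade}
q(x,y)=\alpha\,m_q'+\beta\,m_q+O(t^{(d-3)e}).
\end{equation}

Choose a $\Q$-linear combination $z$ of $x$ and $y$ which has degree exactly $e$ as a rational function of $t$. Apply \eqref{pade} to $q=1,z^7,z^{14}$, and write $m_0,m_1,m_2$ for the three polynomials $m_q$. The determinant with rows $(z^{7j},m_j,m_j')$ has order at least $(d-3)e\ge21e$. It equals
\[\Delta_0+\Delta_1z^7+\Delta_2z^{14},\]
where the $\Delta_j$ are, up to sign, the Wronskians of pairs of the $m_j$, and so have degree at most $6e$. After multiplication by $f_0^{14}$ it becomes a polynomial of degree at most $20e$. So it is zero.

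A rational function which is a root of a nonzero polynomial with coefficients of degree at most $6e$ has degree at most $6e$. As $z^7$ has degree $7e$, all the $\Delta_j$ vanish. Thus $c_0m_0+c_1m_1=0$ for some $c_0,c_1\in k$, not both zero. By \eqref{pade}, the nonzero rational function $c_0+c_1z^7$, of degree at most $7e$, then has order at least $21e$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
By Fact~\ref{foliation}(2), every solution is transcendental. If one were definable in $\RPf$, then Theorem~\ref{technical} would contradict Lemma~\ref{one}, \ref{two} or~\ref{three}.
\end{proof}

We have made no attempt to optimize the bound $24$. The proof uses that the right hand sides in \eqref{chain} are polynomials, as in the definitions of Khovanskii and Wilkie. If rational or algebraic right hand sides are allowed, the functions in Theorem~\ref{generic} become Pfaffian by definition, and we do not decide whether such chains generate the Pfaffian closure. We also do not decide whether $\RPf$ is model complete.

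\end{document}
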